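\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\TI}{\mathcal{T}_{\rm I}}
\newcommand{\TIII}{\mathcal{T}_{\rm III}}
\newtheorem{theorem}{Theorem}

\title{The phase diagram of scalar-flat isolated objects\\ in quadratic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical integrations indicate that the static, spherically symmetric vacuum solutions of quadratic gravity fall into three exotic phases, with black holes confined to a boundary. Here this picture is proved and completed for the solutions with vanishing Ricci scalar. Without any series ansatz, it is shown that a static region can end in only eight ways. The generic repulsive singularity, whose form was unknown, has $-g_{tt}\propto|\ln r|^3/r$. In the plane of mass and Yukawa charge the three phases are open and their union has full measure. Apart from countably many points they are separated by analytic curves, made of black holes, of Schwarzschild-like naked singularities and of wormholes with two asymptotically flat ends. The phase is determined in two explicit quadrants, and the directions of the transition lines at the Minkowski point are computed.
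\end{abstract}

\section{Introduction}

Any attempt to treat gravity as a quantum field theory leads beyond the Einstein-Hilbert action. Terms quadratic in the curvature appear already at one loop \cite{thooft}, and once they are included the theory becomes renormalisable, although it contains a spin-2 ghost \cite{Stelle1}. It is then natural to ask what replaces the Schwarzschild metric in the theory
\begin{equation}\label{qga}
\mathcal{S}=\int \drm^4x\,\sqrt{-g}\left[\gamma R+\beta R^2-\alpha\, C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\right],\qquad \alpha,\gamma>0 .
\end{equation}
Far from a static, spherically symmetric object the field depends on the mass $M$ and on two Yukawa charges, $S_2^-$ for the massive spin-2 particle and $S_0^-$ for the massive scalar \cite{Stelle2,perkins}.

The strong field region has been studied with series expansions \cite{Stelle2,perkins,holdom,pravda,giacchini}, which find only the solutions that fit the ansatz, and has been linked to the far field numerically. In this way Silveravalle \cite{source} obtained a ``phase diagram'', filled by repulsive naked singularities (type I), attractive naked singularities (type II) and non-symmetric wormholes (type III), with black holes only on the boundaries; see also \cite{daas,nosy}. Its most reliable version, due to Silveravalle and Zuccotti \cite{phase}, concerns the sector $R=0$. There the form of type I solutions was left open, since the Frobenius family that resembles them has one parameter too few, and logarithmic families were known only in the full theory \cite{thesis}. On the rigorous side, Goldstein and Jejjala \cite{goldstein} have recently given a computer assisted existence proof for the non-Schwarzschild black holes of \cite{lu} near one value of the horizon radius.

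In this paper the structure of the diagram is derived analytically for all the vacuum solutions with $R=0$. This sector is the plane $S_0^-=0$ and is the same for every $\beta$. It is the whole theory when $\beta=0$, and for $\beta>0$ it contains all the static asymptotically flat black holes \cite{lu,perkins}. The possible ends of a solution are classified in Theorem~\ref{ends}, and the way in which they populate the parameter space is given in Theorem~\ref{diagram}. No numerical input is used.

\section{Analytical setup}

\subsection{Equations of motion and exact identities}

Units are chosen so that $G=1$ and $m_2^2=\gamma/2\alpha=1$. The metric is written as
\begin{equation}\label{met}
\drm s^2=-h\,\drm t^2+\frac{\drm r^2}{f}+r^2\drm\Omega^2
=r(x)^2\left[-H(x)\,\drm t^2+\frac{\drm x^2}{H(x)}+\drm\Omega^2\right],
\end{equation}
so that $h=r^2H$ and $f=Hr'^2/r^2$, a prime being a derivative in $x$. The second form \cite{pravda} remains regular at a wormhole throat. It leaves the freedom $x\to\lambda x+x_0$, $H\to\lambda^2H$, which includes the reversal of $x$. Setting
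\[
\psi=\tfrac16(2-H''),\qquad q=\tfrac12r^2-\psi,\qquad J=Hr',
\]
the vacuum equations with $R=0$, that is eqs.~(25)--(29) of \cite{pravda} with $\Omega=r$, $\mathcal H=-H$ and $k=1/2$, become
\begin{gather}
H''=2-6\psi,\qquad J'=\psi r,\qquad q''=3r'^2,\label{eom}\\
(Hq')'=H'q'+3r^2f=2q+3\psi^2=r^2-2\psi+3\psi^2 .\label{con}
\end{gather}
The Weyl invariant is $12\psi^2/r^4$. The system (\ref{eom}) is analytic wherever $H\neq0$, even at $r=0$, and it shows that \emph{$q$ is convex}. A solution is always considered on the maximal interval where $H>0$ and $r>0$, and the two extremes of this interval are called its ends.

It is convenient to introduce
\[
a=-\frac{H'r'}{r},\qquad P=1+a-3f,\qquad D=1-f-\psi,\qquad N=qH'+3H\psi' ,
\]
where $P=-r^2R^r{}_r$ and $D=r^2R^\theta{}_\theta$ are the independent components of the Ricci tensor. They satisfy
\begin{subequations}
\begin{gather}
H'\psi'=2\psi-3\psi^2-r^2P,\label{ia}\\
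H\psi''=r^2(P-D),\label{ib}\\
(r^2P)'=-H'\psi'',\qquad (hP)'=r^2H'D,\label{ic}\\
H'D'=wP+(3D-2P-2)D,\qquad w=r^2+P+2f,\label{id}\\
N'=-2q,\qquad HH'''=2qH'-2N .\label{ie}
\end{gather}
\end{subequations}
Indeed (\ref{ia}) is (\ref{con}) rewritten, (\ref{ib}) follows from $\psi''=rr''-2r'^2$ and $Hr''=r(\psi+a)$, and (\ref{ic}) from the derivative of (\ref{ia}). Equation (\ref{id}) follows from (\ref{ia}) and $f'=(r'/r)(2\psi+a-2f)$ on eliminating $\psi$ and $a$, and (\ref{ie}) from $N=qH'+3(rJ-Hq')$. Where $a\neq0$ one has a closed system in $r$,
\begin{equation}\label{rsys}
rf_r=1-f+P-2D,\qquad rP_r=\frac af(P-D)-2P,\qquad arD_r=-wP-(3D-2P-2)D,
\end{equation}
with $a=P+3f-1$, while $r(\ln h)_r=(1-f-P)/f$.

Finally, let a dot be the derivative in $\ell$, with $\drm\ell=\drm x/\sqrt H$, and let $b=H'/(2\sqrt H)$, $\varphi=\dot r/r$ and $\Theta=2b+6\varphi$. Then $f=\varphi^2$, $a=-2b\varphi$ and
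\begin{gather}
\dot b=1-b^2-3\psi,\qquad \dot\varphi=\psi-b\varphi-\varphi^2,\label{ric}\\
\dot\Theta=2-\tfrac18\Theta^2-\tfrac32(b+\varphi)^2,\qquad
P=1+3\varphi^2-\Theta\varphi,\qquad w=r^2+1+5\varphi^2-\Theta\varphi .\label{theta}
\end{gather}

\subsection{Trapping regions}

The following properties hold for increasing $x$.
\begin{itemize}
\item[(a)] \emph{While $H'>0$, the signs $P,D>0$ are preserved, and so are $P,D<0$ if $w>0$. While $H'<0$, the signs $P>0>D$ are preserved, and so are $P<0<D$ if $w>0$. In all four cases $|hP|$ increases.} The last claim is (\ref{ic}), and it keeps $P$ from vanishing. At a first zero of $D$, (\ref{id}) would give $D'$ the wrong sign.

\item[(b)] \emph{A solution cannot leave the regions}
\[
\TI=\{H'>0,\ P>0,\ D>0,\ \psi<0\},\qquad \TIII=\{H'<0,\ P>0>D\}.
\]
In $\TI$ one has $H''>0$, and $\psi$ cannot reach zero by (\ref{ia}). In $\TIII$, at a first zero of $H'$, the inequality $P>0$ would give $f<1/3$ and, by (\ref{ia}), $\psi<2/3$, hence $D>0$.

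\item[(c)] \emph{At a point with $r'=0$ and $\psi\le0$, in particular at a maximum of $r$, the solution enters $\TI$ for one of the two orientations of $x$. Moreover $r'$ has finitely many zeros.} At such a point $P=1$, $D\ge1$ and, by (\ref{ia}), $H'\psi'<0$, which proves the first claim. In $\TI$ one has $J'<0$, so $r'$ has no other zero on that side, and there are at most two such points. The other zeros of $r'$ are non-degenerate minima, and any two of them are separated by a maximum.

\item[(d)] \emph{Where $q>0$, the function $H'$ has no non-positive local minimum if $N>0$, and no non-negative local maximum if $N<0$.} This is read from (\ref{ie}).

\item[(e)] \emph{For $x>x_1$ one has $\Theta(x)\le\max\{4,\Theta(x_1)\}$.} This bound, in the spirit of Buchdahl's, is read from (\ref{theta}).
\end{itemize}

\subsection{The weak field region}\label{weak}

An end is called \emph{flat} if $r\to\infty$, $f\to1$ and $P,D=O(\e^{-7r/8})$. It will be shown that every end with $r\to\infty$ and bounded $f$ is flat, so the decay is not a restriction. With $f=1-2m/r$, eq.~(\ref{rsys}) gives $m_r=D-P/2$, so that $m$ has a limit $M$. The vector $v=(rP,D)$ satisfies
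\begin{equation}\label{vsys}
v_r=Av,\qquad A=\begin{pmatrix}(a/f-1)/r&-a/f\\ -w/(ar^2)&(2+2P-3D)/(ar)\end{pmatrix}\longrightarrow\begin{pmatrix}0&-2\\-1/2&0\end{pmatrix}.
\end{equation}
Let $A_M$ be $A$ evaluated on the Schwarzschild metric of mass $M$. Its eigenvalues are $\pm1+(1\pm M)/r+O(r^{-2})$. By the standard theory of irregular singular points \cite{coddington}, the decaying solutions of $v_r=A_Mv$ are the multiples of one solution $v_M\sim r^{1-M}\e^{-r}(1,1/2)$, analytic in $M$, and the propagator obeys $|U(r,\rho)|\le C\e^{9(\rho-r)/8}$ for large $r\le\rho$. Since $A-A_M=O(|v|+|m-M|)$, a flat end satisfies, for a unique constant $S$,
\[
v=Sv_M-\int_r^\infty U(r,\rho)(A-A_M)v\,\drm\rho,\qquad m=M-\int_r^\infty\left(D-\tfrac12P\right)\drm\rho .
\]
After substituting $m$, this is a contraction on the ball $|v|\le\e^{-3r/4}$, $r\ge r_0$, with constant $O(\e^{-3r_0/4})$, uniformly for complex $(M,S)$ in a bounded set. Hence each $(M,S)\in\mathbb R^2$ gives exactly one flat end, which depends analytically on $(M,S)$, and for $S\ne0$
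\begin{equation}\label{yuk}
P\sim S\,r^{-M}\e^{-r},\qquad D\sim\tfrac12S\,r^{1-M}\e^{-r}.
\end{equation}
The constant $S$ is the Yukawa charge $S_2^-$, once the factor $r^{-M}$ missed by the linearised theory is included; this factor, and a similar contraction, appear in \cite{goldstein}. The line $S=0$ is the Schwarzschild family. For these solutions $x$ is chosen to increase inwards, with $x\to0$, $h\to1$ and $xr\to1$ at infinity. The other end is called the inner end, and its type is the type of the point $(M,S)$.

\section{Isolated objects in quadratic gravity}

\begin{theorem}\label{ends}
Each end of a static, spherically symmetric vacuum solution of (\ref{qga}) with $R=0$ is one of the eight in table~\ref{tab}.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{lcl}
\hline
End & $\lim r$ & Behaviour\\
\hline
type I & $0$ & $h\propto|\ln r|^3/r$, \ $f\propto|\ln r|/r$\\
type II & $0$ & $h\propto r^2$, \ $f\propto r^{-2}$\\
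type III & $\infty$ & $h\propto r^2\e^{-\lambda r}$, \ $f\propto r^{-2}\e^{\lambda r}$, \ $\lambda>0$\\
Frobenius singularity & $0$ & $h\propto1/r$, \ $f\propto1/r$\\
horizon & $r_H>0$ & $r$ and $H$ smooth up to a simple zero of $H$\\
flat end & $\infty$ & as in sect.~\ref{weak}\\
centre & $0$ & $h\propto1$, \ $f\to1$, \ bounded curvature\\
cusp & $0$ & $\ln h\sim-2/r^2$, \ $f\sim r^4/4$\\
\hline
\end{tabular}
\caption{The possible ends; $\propto$ means that the ratio has a finite positive limit. The form of type III was found in \cite{nosy}, and the power-law cases are those of \cite{Stelle2,perkins,pravda}. The forms of type I and of the cusp do not seem to have appeared before in this sector.}\label{tab}
\end{table}

\begin{theorem}\label{diagram}
In the $(M,S)$ plane of asymptotically flat solutions the following holds.
\begin{itemize}
\item[(i)] The points of type I, II and III form three non-empty open sets, and the complement of their union has zero measure.
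\item[(ii)] Only the origin has a centre, and the set of points with a cusp is non-empty and at most countable. Around any other point outside the three phases there is a real-analytic function $\chi\not\equiv0$ whose sign gives the type, according to one of the rows
\begin{center}\upshape
\begin{tabular}{ccc}
$\chi>0$ & $\chi=0$ & $\chi<0$\\ \hline
I & Frobenius singularity & II\\
III & horizon & II\\
I & second flat end & III
\end{tabular}
\end{center}
\item[(iii)] Every point with $M\le0$, $S>0$ is of type I. Every point with $M\ge1$, $S<0$ is of type III, with a single throat of radius larger than $2M$.
\item[(iv)] Fix an angle $\delta>0$. Points close enough to the origin, and at an angle larger than $\delta$ from the line $S=0$ and the half-line $S=4M/3>0$, are of type II if $S<0$, of type III if $0<S<4M/3$, and of type I otherwise. Every small enough circle around the origin contains a wormhole with two flat ends.
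\end{itemize}
\end{theorem}

Theorem~\ref{ends} is proved in sects.~\ref{bounded} and \ref{unbounded}, and Theorem~\ref{diagram} in sects.~\ref{trans}--\ref{zero}. The end under study is placed at $x\uparrow x_*\le\infty$, with $\tau=x_*-x$ when $x_*$ is finite. Estimates are meant close to the end, a star denotes a limit, and $c,C$ are positive constants. There $r$ is monotone by (c). Being convex, $q$ is also monotone, and it is bounded below if $x_*<\infty$.

\subsection{Ends with bounded radius}\label{bounded}

Here $r'$ is absolutely integrable, and three situations have to be considered.

\paragraph{Finite $x_*$ and integrable $\psi$.} By (\ref{eom}), $H$, $H'$ and $J$ converge. If $H_*>0$ all the variables converge, so $r_*=0$ by maximality. This zero is simple, because $r$ is a non-trivial solution of the linear equation $(Hr')'=\psi r$, and the end is of type II.

If $H_*=0$, then $H\le C\tau$, and the integrability of $r'=J/H$ requires $J_*=0$. When $H'_*<0$, eq.~(\ref{eom}) gives in turn $r'=O(1/\tau)$, $q=O(\ln\tau)$, $J=O(\tau\ln\tau)$ and $r'=O(\ln\tau)$, so that $q$ and $\psi$ converge. The formula
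\[
r'(x)=\int_0^1(\psi r)(x_*-\sigma\tau)\,\drm\sigma\Big/\int_0^1H'(x_*-\sigma\tau)\,\drm\sigma
\]
then gives smoothness up to $x_*$ by induction. It also gives $|r'(x)|\le C\sup_{[x,x_*)}r$, which excludes $r_*=0$. The end is a horizon.

When $H_*=H'_*=0$, the limit $q_*$ is finite. Otherwise $\psi\to-\infty$ and $J=\int_x^{x_*}|\psi|r>0$, so $r$ increases and $J\ge c|H'|$, and $r'\ge c|H'|/H$ is not integrable. This case is called degenerate and is treated below.

\paragraph{Divergent $q$ and $H'$.} If $x_*<\infty$ and $\psi$ is not integrable, then $q\to\infty$ and $H'\to\infty$. If $x_*=\infty$, the limit $q\to-\infty$ would give $H''\to-\infty$, against $H>0$. So either $q_*$ is finite, which is a second degenerate case, or again $q,H'\to\infty$.

Let then $q,H'\to\infty$. Since $H''=6q+O(1)$, eq.~(\ref{con}) gives $H'q'\le\frac23qH''$. Hence $H''\le Cq\le C'H'^{2/3}$, which forces $x_*=\infty$ and $H'\le Cx^3$. Convexity gives $q\ge cx$ and $H\ge cx^3$, while (\ref{eom}) gives $|J|\le CH'$. Thus $|r'|\le CH'/H$ is bounded, $r'^2$ is integrable, and $q'$ has a finite limit $L>0$. It follows that $H'/H\sim3/x$, $r'=O(1/x)$, $q'=L+O(1/x)$ and
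\begin{equation}\label{cubic}
\psi=-Lx+O(\ln x),\qquad H'=3Lx^2+O(x\ln x),\qquad H=Lx^3+O(x^2\ln x).
\end{equation}
For $y=xr$ and $s=\ln x$ the equation $J'=\psi r$ reads
\begin{equation}\label{yeq}
y_{ss}=\Big(3-\frac{xH'}{H}\Big)(y_s-y)+\Big(1+\frac{x^2\psi}{H}\Big)y ,
\end{equation}
with coefficients $O(s\e^{-s})$. It has a basis of solutions asymptotic to $1$ and $s$, so that
\begin{equation}\label{log}
xr=c_1\ln x+c_0+o(1),\qquad y_s\to c_1,\qquad (c_0,c_1)\neq(0,0),
\end{equation}
and $f\sim Lx$, $h\sim Lxy^2$. As $r>0$, either $c_1>0$, which is type I, or $c_1=0<c_0$, which is the Frobenius singularity.

\paragraph{Degenerate cases.} Here $H=O(\tau^2)$ or $H=O(x^2)$, and $(Hr')'$ and $(Hq')'$ have limits. Both limits vanish, since $r'$ and $q'$ are integrable. Thus $\psi_*r_*=0=r_*^2-2\psi_*+3\psi_*^2$, which gives $r_*=0$ and $\psi_*\in\{0,2/3\}$. The second value means $H''\to-2$ and is incompatible with $H>0$. Therefore $\psi_*=q_*=0$, $\ell\to\infty$, and $b\to-1$ if $x_*<\infty$, while $b\to1$ if $x_*=\infty$.

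The function $\varphi<0$ is a global solution of the Riccati equation (\ref{ric}), so it converges to one of the roots $0$ and $-b_*$ of the limiting equation. For $\kappa=2q/r^2$ and $\nu=2\varphi/r^2$, eqs.~(\ref{con}) and (\ref{ric}) give
\begin{equation}\label{kappa}
b\dot\kappa=\left(1-2b\varphi-\tfrac32\psi\right)\kappa+\tfrac32\psi-3\varphi^2,\qquad
\dot\nu=1-\kappa-(b+3\varphi)\nu,\qquad \psi=\tfrac12r^2(1-\kappa).
\end{equation}
If $b_*=-1$, then $\varphi\to0$ and $\kappa\to0$. Next $\nu\to-1$, since otherwise $\nu$ would grow exponentially, and so would $\varphi$, because $r$ decays more slowly than any exponential. Hence $f\sim r^4/4$, $r^{-2}\sim\ell$ and $\ln h\sim-2\ell$: the end is a cusp.

If $b_*=1$ and $\varphi\to0$, the boundedness of $q$ forces $\kappa\to0$ in the same way. Then $\psi>0$ and $\dot\varphi\ge|\varphi|/2$, so $\varphi$ is integrable, against $r_*=0$. Hence $\varphi\to-1$ and $\dot\kappa=(3+o(1))\kappa-3+o(1)$, and the boundedness of $q$ forces $\kappa\to1$. Now $\psi$ decays exponentially, and by (\ref{ric}) and (\ref{kappa}) so do $b-1$, $\varphi+1$ and $\kappa-1$. Consequently $h$ has a positive limit and $\psi=O(r^{2+c})$. A second use of (\ref{ric}) shows that $b-1$, $\varphi+1$, $P$ and $D$ are $O(r^2)$, so the end is a centre. For later use, there $\Theta\to-4$ and $N=O(\sqrt H r^2)\to0$.

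\subsection{Ends with unbounded radius}\label{unbounded}

Here $r\uparrow\infty$ and $J>0$.

\paragraph{The case $\psi\to+\infty$.} Since $H''\to-\infty$, one has $x_*<\infty$, $H\ge c\tau$ and $\psi\le r^2/2+C$. If $H'\to-\infty$, then $J\le C+r\int\psi\le r|H'|/5$. This gives $r\le CH^{-1/5}\le C'\tau^{-1/5}$ and makes $\psi$ integrable, a contradiction. So $\psi$ is integrable, $J=o(r)$ and $r=O(\tau^{-1/6})$. Then $J$ and $H'$ converge with errors $O(\tau^{1/2})$, and $J_*>0$. The divergence of $r$ requires $H_*=0$, and hence $H'_*<0$. With $\lambda=|H'_*|/J_*$ the function $\ln H+\lambda r$ converges, and as $f=J^2/h$ the end is of type III.

\medskip
In the rest of this subsection $\psi$ does not tend to $+\infty$, and it will be shown that the end is flat. Now $q$ is not bounded above, so $q\to\infty$ and $q'>0$. The following remark is used twice:
\begin{equation}\label{rem}
\text{if $x_*<\infty$ and $\psi\le C$, then $H\le C'\tau$.}
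\end{equation}
Indeed $H'$ is then bounded below, so $H$ has a limit. If this were not zero, $r'\le CJ$ and $J'\le Cr$ would keep $r$ bounded.

\paragraph{Sign of $H'$.} As $N$ decreases strictly it has eventually a fixed sign, and by (d) so has $H'$. Suppose $H'>0$, and recall that $3\psi'=(N-qH')/H$. For $x_*<\infty$ this bounds $\psi$ above, against (\ref{rem}). For $x_*=\infty$ one has $N\to-\infty$ and $3\psi'\le-(1+H')/H$, whose integral diverges. Then $\psi$ and $J$ tend to $-\infty$, against $J>0$. Therefore $H'<0$ and $a>0$. Moreover, by (\ref{con}),
\begin{equation}\label{quarter}
f\ge\tfrac14\quad\text{and}\quad\psi^2\le r^2f\qquad\text{whenever}\quad H'\le0,\quad q,q'>0,\quad r\ge2 .
\end{equation}

\paragraph{Boundedness of $f$, $a$ and $\psi$.} The solution does not enter $\TIII$. There $hP\ge c$, so $\psi''\ge c/H^2$ by (\ref{ib}). This gives $\psi\to+\infty$, directly if $x_*=\infty$ and by (\ref{rem}) otherwise.

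If $P$ and $D$ vanish together, they vanish identically by (\ref{ic}) and (\ref{id}). At any other zero of $P$ one must have $D>0$, to avoid $\TIII$, so $P$ crosses zero downwards. Eventually, then, either $P,D\ge0$ or $P<0$.

In the first case $\psi\le1-f$, and by (\ref{ia}) $\psi$ increases wherever it is negative. So $\psi$, $f$ and $D$ are bounded. Also $P$ is bounded, because for large $P$ eq.~(\ref{rsys}) gives $rP_r\ge cP^2$ and a divergence at finite $r$.

In the second case $a<3f$, and $3\varphi<\Theta$ by (\ref{theta}), so $f$ and $a$ are bounded by (e). Then $\psi=O(r)$ by (\ref{quarter}), and
\[
(H\psi')'=r^2(\psi+f-1)+2\psi-3\psi^2
\]
has the sign of $\psi$ when $|\psi|$ is large. Thus $|\psi|$ has no large local maxima, and if unbounded it tends to infinity. This is excluded by $rf_r=2\psi+a-2f$.

\paragraph{Flatness.} Equation (\ref{ib}) reads $f\psi_{rr}+(\psi+a)\psi_r/r=P-D$. On unit intervals $\sup|\psi_r|\le2\sup|\psi|+\sup|\psi_{rr}|$, so $\psi_r$ is bounded, and by (\ref{ia}) so is $rP$. From $q'=(r-\psi_r)r'$ and $q''=3r'^2$ one finds
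\[
(\ln q')_r=\frac{3}{r-\psi_r}=\frac3r+O(r^{-2}).
\]
Hence $r'/r^2$ has a finite positive limit, so that $x_*<\infty$ and $\sigma=\tau r'/r\to1$. By (\ref{eom}), the functions $\eta=H/\tau^2$ and $\zeta=(H'+6J/r)/\tau$ satisfy
\[
\tau\eta'=(2-6\sigma)\eta+\zeta,\qquad \tau\zeta'=2-6\sigma^2\eta+\zeta .
\]
In the variable $-\ln\tau$ this linear system has limiting eigenvalues $-1$ and $-2$. Therefore $(\eta,\zeta)\to(1,4)$, that is $f\to1$ and $a\to2$. Finally $v=(rP,D)$ is a bounded solution of (\ref{vsys}), whose matrix converges to one with eigenvalues $\pm1$, so $|v|\le\e^{-(1-o(1))r}$. The end is flat, and Theorem~\ref{ends} is proved.

\subsection{The transitions between the phases}\label{trans}

It is first necessary to know where the trapping regions lead. At a type II end $P\to-\infty$, and at a horizon, flat end, centre or cusp $hP\to0$, so by (a) none of these is reached from $\TI$ or $\TIII$. Since $H$ decreases in $\TIII$, \emph{a solution in $\TIII$ has a type III end}. Conversely a type III end lies in $\TIII$, because there $f\to\infty$, $a/f\to\infty$ and $\psi>0$.

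Similarly, \emph{a solution in $\TI$ has a type I end}. Only the Frobenius singularity has to be excluded. There $y_s=O(s\e^{-s})$, and (\ref{cubic}) gives $P,D=O(\ln x)$. In $\TI$, however, (\ref{id}) gives $H'D'\ge2fP-2D$, and with (\ref{ic})
\[
xP'=(3+o(1))D-(1+o(1))P,\qquad xD'\ge\left(\tfrac23+o(1)\right)P-o(1)D .
\]
Then $P+3D\ge x^{1-o(1)}$, a contradiction. By (c), a solution with a maximum of $r$ has therefore at least one end of type I.

Consider now any family of solutions whose data at one point depend analytically on parameters $z$, and a member $z_0$. Type III is an open condition, since it means entering the open set $\TIII$. Type II is open, since it is a simple zero of $r$ at a regular point of (\ref{eom}). It remains to show that type I is open and to construct the functions $\chi$.

\paragraph{Type I and Frobenius singularities.} Take $X$ large and then a complex $z$ close to $z_0$, and allow $r$ to vanish. Assume that $|r|\le x^{-3/4}$ and $|r'|\le x^{-7/4}$ on an interval starting at $X$. The quantities $e_1=xq'-q$, $e_2=H'-3xq$ and $e_3=3H-xH'$ satisfy
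\[
e_1'=3xr'^2,\qquad e_2'=2-3r^2-3e_1,\qquad e_3'=2e_2-x(2-3r^2).
\]
They are thus $O(1)$, $O(x)$ and $O(x^2)$, first for $z_0$ and then for $z$, with constants independent of $X$. Also $q'$ stays close to $L$, and $H=x^3q'+O(x^2)$. The coefficients of (\ref{yeq}) are then uniformly $O(1/x)$, and Gronwall's lemma gives $|y|\le Cs$ and $|y_s|\le C$. This improves the assumption, which therefore holds for all $x\ge X$.

It follows that $y_s=c_1(z)+O(s\e^{-s})$ uniformly, so $\chi=c_1$ is analytic. For real $z$ with $c_1\ge0$ the function $y$ stays above a positive constant, and the end is of type I for $c_1>0$ and a Frobenius singularity for $c_1=0$. If $c_1<0$, $r$ vanishes at a point with $H>0$, and the end is of type II.

\paragraph{Horizons.} Use $H\in(0,H_1]$ as the independent variable, with $H_1$ small, and set $K=Hq'$. Then
\[
\frac{\drm}{\drm H}(H',J,K,r,q)=\frac1{H'}\Big(2-6\psi,\ \psi r,\ 2q+3\psi^2,\ \frac JH,\ \frac KH\Big).
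\]
As long as $(H',J,K)$ stays close to its horizon value $(H'_*,0,0)$ at $z_0$, one has $r,q=O(\ln H)$. So $(H',J,K)$ changes only by $O(H_1\ln^4H_1)$, and it does stay close. It converges uniformly for complex $z$ near $z_0$, and $\chi=\lim J$ is analytic. Since $J=\chi+O(H|\ln H|^3)$, for real $z$ the radius diverges if $\chi>0$, has a positive limit if $\chi=0$, and reaches zero at $H>0$ if $\chi<0$. These are type III, a horizon and type II.

\paragraph{Flat ends.} Let $\xi_\pm=2D\mp rP$, and take $\delta$ small and $r_0$ large. For $z$ near $z_0$, at $r=r_0$ one has $|f-1|<\delta$, $|\xi_\pm|<\delta/2$, $q>0$, $q'>0$ and $N<0$. The last three inequalities persist. While $|\xi_\pm|\le\delta$, eqs.~(\ref{rsys}) and (\ref{vsys}) give
\[
r(f-1)=r_0\big(f(r_0)-1\big)+\int_{r_0}^r(P-2D)\,\drm\rho,\qquad (\xi_\pm)_r=\pm\xi_\pm+g_\pm .
\]
After substituting $f$, the terms $g_\pm$ vanish for $\xi=0$ and have Lipschitz constant $O(\delta+1/r_0)$ in the supremum norm. The solutions that stay in the box $|\xi_\pm|\le\delta$ are the fixed points of the Lyapunov-Perron contraction
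\begin{equation}\label{lp}
\xi_+=-\int_r^\infty\e^{r-\rho}g_+\,\drm\rho,\qquad \xi_-=\e^{r_0-r}\xi_-(r_0)+\int_{r_0}^r\e^{\rho-r}g_-\,\drm\rho ,
\end{equation}
which works for complex data as well. Their data at $r_0$ form an analytic graph $\xi_+=\Phi(f,\xi_-)$, and their ends are flat by Theorem~\ref{ends}.

Let $\chi=\xi_+-\Phi$ at $r_0$. A solution with $\chi\neq0$ leaves the box transversally through $\xi_+=\pm\delta$, with $|\xi_-|<\delta$. The exit face is locally constant on each of the two connected sides of the graph, so its sign is that of $\chi$. For $\chi<0$ the exit point is in $\TIII$.

For $\chi>0$ the exit point has $P<0<D$ and $\Theta<5$. As long as $H'\le0$ the radius increases by (\ref{quarter}), and $w>0$ by (\ref{theta}) and (e). By (a), $hP$ is then negative and decreasing. No end with increasing $r$ allows this, so $H'$ reaches zero, and by (\ref{ie}) and (d) it stays positive afterwards. All the ends at which $H$ does not tend to zero have $r\to0$. Thus $r$ has a maximum with $H'>0$, where the solution enters $\TI$, and the end is of type I.

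\subsection{The location of the phases}\label{loc}

\paragraph{Proof of (iii).} For $M\le0<S$, eq.~(\ref{yuk}) and $\psi=2m/r-D$ show that the solution is in $\TI$ already at large $r$.

For $M\ge1$ and $S<0$, let $u=1/r$, $\omega=-u''=u^3\psi''$ and $Z=u\psi'-u'\psi$. By (\ref{ib}) one has $H\omega=\psi u+H'u'-2Hu'^2/u$, whose derivative gives $(H^2\omega)'=H(Z+2u'P)$. Moreover $Z'=(r^2+\psi)\omega$ and $(r^2P)'=-H'r^3\omega$, and both $Z$ and $r^2P$ vanish at $x=0$. Hence
\begin{equation}\label{volt}
(H^2\omega)'(x)=H(x)\int_0^x\omega\left[r^2+\psi-2u(x)^2u'(x)\,H'r^3\right]\drm\tilde x ,
\end{equation}
where functions without argument are evaluated at $\tilde x$.

By (\ref{yuk}), $\omega>0$ and $u'>0$ for small $x$; let $(0,x_1)$ be the maximal interval where this holds. There $\psi$ is convex, so $\psi\ge2Mx$, $H'\le2x$, $H\le x^2-2Mx^3$ and $x<1/(2M)$. Also $u$ is concave, so $xu'\le u<x$ and $a=H'u'/u\le2$. Since $u'(x)\le u'(\tilde x)$, the term subtracted in (\ref{volt}) is at most $r^2/M^2$, and $H^2\omega$ increases.

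If $x_1=x_*$, the end would have decreasing $r\ge2M$ and be a horizon. Then $\omega\ge c/\tau^2$, against $u'>0$. So $x_1<x_*$ and $u'(x_1)=0$, which is a throat with $r>2M$ and $P=1$. At the first zero of $P$, which precedes it, $D<0$ by (\ref{ib}). There also $H'<0$, because $\int_0^xH'\psi''=-r^2P=0$ and the concave function $H'$ changes sign at most once. The solution enters $\TIII$. A second throat would require a maximum of $r$, and so a type I end.

\paragraph{Proof of (iv).} Let $(M,S)=\epsilon(\hat M,\hat S)$ with $(\hat M,\hat S)$ on the unit circle, and let $Y=(f-1,P,D)$. By analyticity $Y=\epsilon Y_1+O(\epsilon^2)$ at $r=1$, where $Y_1$ is the linearised solution
\[
Y_1=\Big(-\frac{2\hat M}r+\hat S\e^{-r}\frac{1+r}r,\ \ \hat S\e^{-r}\frac{1+r}r,\ \ \hat S\e^{-r}\frac{1+r+r^2}{2r}\Big).
\]
In the variable $\ln r$, the linear part of (\ref{rsys}) is a diagonalisable matrix with eigenvalues $-1,-1,2$, plus $O(r^2)$. Its propagator from $\rho\le1$ to $r<\rho$ is thus $O(\rho/r)$, and variation of constants gives $Y=\epsilon Y_1+O(\epsilon^2/r^2)$ for $C\epsilon\le r\le1$. In this range also $h=1+O(\epsilon/r)$.

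Now rescale $r\to\epsilon r$, $x\to x/\epsilon$ and $H\to H/\epsilon^2$. This only multiplies by $\epsilon^2$ the right-hand side of $\psi''=rr''-2r'^2$ and the terms $r^2$ in (\ref{ia}) and in $w$. Along any sequence with $\epsilon\to0$ and convergent $(\hat M,\hat S)$, the solution tends to a solution of the limiting system with $Y=(\hat S-2\hat M,\hat S,\hat S/2)/r+O(r^{-2})$ at large $r$. The same propagator bound shows that this is unique, and one checks that it is
\begin{equation}\label{lim}
\psi=kx,\qquad H=x^2(1-kx),\qquad xr=1+\frac{\hat S}4\int_0^x\frac{\drm\tilde x}{1-k\tilde x},\qquad k=2\hat M-\tfrac32\hat S .
\end{equation}
The convergence is uniform on compact sets where $H>0$. If $\hat S<0$, the function $r$ in (\ref{lim}) has a simple zero with $H>0$. If $\hat S>0>k$, the limit is in $\TI$ for small $x$. If $\hat S>0$ and $k>0$, it is in $\TIII$ near $x=1/k$. These conditions are open, which proves the first part of (iv).

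For $k=0$ and $\hat S>0$, (\ref{lim}) has $H'>0$ and $hP\to\infty$. So, in a fixed narrow sector around $S=4M/3>0$ and for small $\epsilon$, every solution reaches $hP>9$ before any zero of $H'$. Each small circle crosses this sector from type I to type III, and so meets the boundary of type I. By sect.~\ref{trans}, the inner end at that point is flat, or else a Frobenius singularity, a centre or a cusp.

Suppose one of the last three cases occurs, and return to the original variables. Then $J<0$ everywhere, by (c) and the absence of type I ends. While $H'>0$ one has $P,D>0$ and $hP$ increasing, and also $\psi>0$, to avoid $\TI$. None of the three ends is reached in this way, so $H'$ has a first zero $x_2$. There $H\le x_2^2$, $\int_0^{x_2}\psi=x_2/3$, and $h\ge hP>9$ since $P=1-3f$. As $J(0)=-1$,
\[
J(x_2)\ge-1+\tfrac13x_2\,r(x_2)\ge-1+\tfrac13\sqrt{h(x_2)}>0,
\]
a contradiction. The inner end is therefore flat.

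\subsection{The zero-measure set}\label{zero}

It remains to exclude that some $\chi$ vanishes identically. This is done by analytic continuation, after showing that centres and cusps are too few to obstruct it.

\paragraph{Centres.} Suppose that an asymptotically flat solution has a centre. There $q$ and $N$ tend to zero as $x\to\infty$, so $q>0$ and $N>0$ everywhere, by convexity and (\ref{ie}). As $H'>0$ near both ends, (d) gives $H'>0$ everywhere. As $\Theta\to-4$ at both ends, (e) in the two orientations gives $|\Theta|\le4$, and so $w\ge r^2+1-\Theta^2/20>0$. For $S\neq0$, (a) and (\ref{yuk}) then make $|hP|$ increase, while it vanishes at a centre. Thus $S=0$, and then $M=0$.

\paragraph{Cusps.} Use $\theta=r^{-2}$ as the independent variable, so that $\dot\theta=-\nu$, $\varphi=\nu/(2\theta)$ and $\psi=(1-\kappa)/(2\theta)$. By (\ref{ric}) and (\ref{kappa}), $(b,\nu,\kappa)$ obeys an analytic system, autonomous up to terms $O(1/\theta)$. The limiting system has the equilibrium $(-1,-1,0)$, with eigenvalues $2,1,-1$ and stable coordinate $\kappa$. Fix a small box of size $\delta$ around it. As in (\ref{lp}), for large $n$ the solutions that stay in the box for $\theta\ge n$, with $|\kappa(n)|<\delta/2$, form an analytic family $\Gamma_n$ with parameter $\kappa(n)$. They are cusps by Theorem~\ref{ends}, and each cusp belongs to $\Gamma_n$ for all large integers $n$.

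Consider the opposite end of these solutions, reversing $x$ and so the signs of $b$, $\varphi$ and $\nu$. As $n\to\infty$, the members with $\kappa(n)=\pm\delta/4$ approach the orbits $b=1$, $\nu=1-\kappa/2$, $\dot\kappa=\kappa$ of the limiting system. The positive one reaches $\kappa=3/2$ with $\nu\neq0$. The corresponding member has there $\psi<0$ and $P,D$ close to $1$, so it enters $\TI$.

For the negative one fix $\delta_1\ll\delta$. While $0<\psi\le\delta_1$, eqs.~(\ref{ric}), (\ref{kappa}) and (\ref{ia}) give $b-1=O(\delta_1)$, $0<\varphi=O(\delta_1)$, $\dot\kappa\le\kappa/2<0$ and $\dot\psi=O(\psi)$. So $\psi$ reaches $\delta_1$, after an interval of $\ell$ that diverges with $n$, and at that point $r^2=2\delta_1/(1-\kappa)\to0$. The limit solves (\ref{ric}) and $2b\dot\psi=2\psi-3\psi^2$, and stays near $(b,\varphi,\psi)=(1,0,0)$ in the whole past. The eigenvalues there are $-2,-1,1$, so the limit is the unstable orbit with $\psi>0$. With $r$ rescaled as in (\ref{lim}), this orbit is $\psi=x$, $H=x^2(1-x)$, $r=-C\ln(1-x)/x$, and it enters $\TIII$.

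For large $n$ the family $\Gamma_n$ thus contains opposite ends of type I and of type III. An opposite end with $r\to0$ requires a maximum of $r$ and is of type I, so Frobenius singularities, centres and cusps do not occur. By sect.~\ref{trans}, a boundary point of type I in $\Gamma_n$ then has a flat end, which proves that an asymptotically flat cusp exists. Again by sect.~\ref{trans}, near every point of $\Gamma_n$ the members with a flat end are either absent or the zeros of an analytic function. They do not fill $\Gamma_n$, so they are isolated. Taking the union over $n$, the points $(M,S)$ with a cusp are at most countable.

\paragraph{Proof of (i) and (ii).} Remove from the plane the origin and the cusps. What remains is connected, since the removed set is countable. Let $E$ be its subset outside the three phases. A point in the closure of the interior of $E$ cannot lie in one of the open phases, so it has a function $\chi$, defined on a disc. This $\chi$ vanishes on an open set, and so on the whole disc. The interior of $E$ is then both open and closed. Since the phases are non-empty by (iv), the interior is empty. No $\chi$ vanishes identically, and the zero set of a non-zero analytic function has zero measure. This completes the proof of Theorem~\ref{diagram}.

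\section{Conclusions}

In the scalar-flat sector of quadratic gravity the three phases found numerically in \cite{source,phase} are the only generic ones, at any mass and charge, and black holes have zero measure. Type I solutions escaped the Frobenius analysis because of the logarithm in (\ref{log}), whose coefficient is the missing parameter. The same logarithm explains why the line between types I and II is hard to locate at a finite radius.

The diagram also has features not reported in those works. The line between types I and III consists of regular wormholes with two flat ends. These form an uncountable set, which reaches the Minkowski point with slope $S/M=4/3$, whereas a single, symmetric one was found in \cite{phase}. Moreover, any point other than the origin where all three phases meet must be a cusp. This is therefore the expected geometry of the ``massive triple point'' of \cite{phase}.

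The number and the global shape of the transition lines have not been determined, nor has the uniqueness of the cusp, and the bound $M\ge1$ is not expected to be sharp. The extension to $S_0^-\neq0$ and the dynamical stability of the solutions also remain open.

\end{document}
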